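\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{trianglelemma}{Crossing triangle lemma}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{A short proof that alternating links have representativity 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Kindred's theorem that non-trivial, non-split alternating links have representativity 2. Given an essential closed surface containing the link, we look at the link from the center of projection and choose the overcrossing that is hidden behind the most sheets of the surface. After an isotopy, the cone over the strand beneath it contains the required compressing disk.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

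Let $L\subset S^3$ be a link, and let $F\supset L$ be a closed, connected surface of positive genus in $S^3$. Ozawa \cite{ozawa} defines the \textbf{representativity} of the pair $(F,L)$, and of the link $L$, by
\[r(F,L)=\min_X|\partial X\cap L|,\qquad r(L)=\max_F r(F,L),\]
where $X$ ranges over the compressing disks for $F$ in $S^3$ and bars count components. Pardon \cite{pardon} showed that the distortion of a knot $K$ is at least $r(K)/160$. Ozawa conjectured that non-trivial alternating knots have representativity 2 \cite[Conjecture 4]{ozawa}, and Kindred proved this, for links as well as knots:

\begin{maintheorem}[Kindred \cite{kindred}]
If an alternating link $L$ is neither trivial nor split, then $r(L)=2$.
\end{maintheorem}

Blair, Campisi, Taylor and Tomova \cite{bctt} used this theorem to show that their bound on distortion can be arbitrarily better than Pardon's.

Kindred's proof, the only earlier one known to us, uses Menasco's crossing balls \cite{menasco}. It classifies the ways in which $F$ can meet the crossing balls and the edges of the diagram. It then studies innermost and next-to-innermost circles of intersection with the projection sphere, case by case, and builds a tube at a crossing through sequences of bigon moves. Finally, it uses the fact that reduced alternating diagrams minimize crossing number to show that the tube gives a compression.

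The proof below replaces this analysis with one extremal choice. Join the center of projection to each overcrossing by a \emph{sight line}. In an alternating diagram, the cone over the strand that passes under a crossing is a \emph{crossing triangle}: two of its sides are sight lines, and $L$ pierces its interior just once, at the end of a third (Figure \ref{Fi:triangle}). Make $F$ meet the sight lines as little as possible, and take the crossing whose sight line it meets most often. In that triangle, the curve of $F$ through the puncture cannot reach either of the two sides, since it would then provide a shortcut to the puncture. So it cuts off a disk along the base.

\begin{trianglelemma}
Let $L$ be a non-trivial, non-split link with a reduced alternating diagram, and suppose that $r(F,L)\geq2$. After an isotopy of $F$ fixing $L$, some crossing triangle contains a compressing disk for $F$ whose boundary meets $L$ in one arc and at most one further point.
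\end{trianglelemma}

We use four textbook facts: Alexander's theorem that a smooth sphere in $S^3$ bounds a ball on each side, the existence of Seifert surfaces, the Wirtinger relations, and the uniqueness of an arc from the boundary of a disk to a marked point (stated in \textsection\ref{S:arcs}).

Several ideas come from earlier work. That the compression occurs at a crossing, and is tied to a smoothing there, is Kindred's discovery. The lower bound $r(L)\geq 2$ is obtained by doubling a Seifert surface, as in \cite{kindred}. Lemma \ref{L:connected} is known \cite{crowell,menasco,ak}, and we include a proof by the classical method of Fox colorings \cite{cf}. Cones over the arcs of a diagram are familiar from the Wirtinger presentation.

\section{Initial setup}\label{S:setup}

\subsection{Links, diagrams and surfaces}\label{S:conventions}
We work in the smooth category, allowing corners. A link is \textbf{split} if some sphere in its complement has components of the link on both sides. A diagram is \textbf{reduced} if four distinct regions meet at each crossing. Untwisting the other crossings turns any alternating diagram into a reduced alternating one. Smoothing one crossing of a connected, reduced alternating diagram, in either way, leaves a connected alternating diagram.

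A \textbf{compressing disk} for $F$ is a disk $X$ with $X\cap F=\partial X$ whose boundary bounds no disk in $F$. A small isotopy replaces each component of $\partial X\cap L$ by at most one transverse point, so $r(F,L)$ is unchanged if we allow only boundaries transverse to $L$. Call $F$ \textbf{essential} if $r(F,L)\geq2$. We will use the following observation twice:
\begin{itemize}
\item[$(*)$] A link in $F$ with a component that bounds a disk in $F$ is either split or the unknot.
\end{itemize}
Indeed, an innermost such component bounds a disk whose interior misses the link.

\subsection{Sight lines and crossing triangles}\label{S:triangles}
From now on, $L$ is a non-trivial, non-split link with a reduced alternating diagram $D$. Thus $D$ is connected and has crossings. Place $L$ in $\mathbb R^3\subset S^3$ so that $D$ is its radial projection to a sphere about the origin $o$, with the overstrand at each crossing nearer to $o$.

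Each crossing $t$ is the image of a point $p_t$ on the overstrand and a point $q_t$ on the understrand. Call the segment $v_t=[o,p_t]$ the \textbf{sight line} at $t$, and the segment $c_t=[p_t,q_t]$ the \textbf{crossing arc}.

Since $D$ is alternating, the points $p_s$ and $q_s$ alternate along $L$. Let $u_t$ be the arc of $L$ through $q_t$ that runs from the preceding point $p_a$ to the following point $p_b$. Since $D$ is reduced, $a\neq t\neq b$. The \textbf{crossing triangle} $\Delta_t$ is the union of the segments from $o$ to the points of $u_t$. It is an embedded triangle with \textbf{base} $u_t$ and \textbf{sides} $v_a$, $v_b$, except that its sides coincide if $a=b$. In that case we regard it as cut open along $v_a$, and all arguments below apply unchanged. By construction:
\begin{itemize}
\item the interior of $\Delta_t$ meets $L$ only at $p_t$, and does so transversally; and
\item $\Delta_t$ contains $v_t$ and $c_t$, and no sight line other than $v_t$ meets its interior.
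\end{itemize}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\draw (-2.2,0)--(0,3)--(2.2,0);
\draw[ultra thick] (-2.2,0)--(2.2,0);
\draw[thick,blue] (-0.587,2.2) to[bend right=15] (0.587,2.2);
\draw[thick,blue] (-1.32,1.2) .. controls (-0.8,1.15) and (-0.4,1.05) .. (0,0.9)
  .. controls (0.5,0.7) and (0.9,0.45) .. (0.9,0);
\draw[thick,dashed,red,rounded corners=2pt]
  (0,3)--(0,2.75)--(-1.03,1.35)--(0,1.12)--(0,0.9);
\fill (0,0.9) circle (2pt);
\fill (-1.32,1.2) circle (1.3pt);
\node[above] at (0,3) {$o$};
\node[below] at (-2.2,0) {$p_a$};
\node[below] at (2.2,0) {$p_b$};
\node[below] at (0,0) {$u_t$};
\node[below left] at (0,0.9) {$p_t$};
\node[left] at (-1.32,1.25) {$x$};
\node at (-1.15,1.95) {$v_a$};
\node at (1.15,1.95) {$v_b$};
\node at (-0.4,1.65) {$v'$};
\node at (0.85,0.7) {$\delta$};
\end{scope}
\begin{scope}[xshift=5.8cm]
\fill[gray!20] (0.9,0) arc (0:180:0.9)--cycle;
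\draw (-2.2,0)--(0,3)--(2.2,0);
\draw[ultra thick] (-2.2,0)--(2.2,0);
\draw[thick,blue] (-0.587,2.2) to[bend right=15] (0.587,2.2);
\draw[thick,blue] (0.9,0) arc (0:180:0.9);
\draw (0,3)--(0,0.9);
\draw[thick,dotted] (0,0.9)--(0,0);
\fill (0,0.9) circle (2pt);
\node[above] at (0,3) {$o$};
\node[below] at (-2.2,0) {$p_a$};
\node[below] at (2.2,0) {$p_b$};
\node[below] at (0,0) {$q_t$};
\node[above left] at (0,0.9) {$p_t$};
\node[right] at (0,1.6) {$v_t$};
\node[right] at (0,0.4) {$c_t$};
\node at (-0.42,0.35) {$X$};
\node at (0.95,0.6) {$\delta$};
\end{scope}
\end{tikzpicture}
\caption{A crossing triangle $\Delta_t$ and the curve $\delta\subset F$ through $p_t$. Either $\delta$ reaches a side and gives a shortcut $v'$ (left), or it cuts off a disk along the base (right).}
\label{Fi:triangle}
\end{center}
\end{figure}

\subsection{Depth and minimal complexity for the surface $F\supset L$}\label{S:depth}
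Let $F\supset L$ be essential. Fixing $L$, isotope $F$ to miss $o$ and to be transverse to every sight line $v_s$, including at its endpoint $p_s$. The \textbf{depth} of the crossing $s$ is
\[d_s=|F\cap v_s|.\]
Among all such positions of $F$, choose one that minimizes the \textbf{complexity} $\sum_s d_s$. Then fix a crossing $t$ of \textbf{greatest depth}, and write $\Delta=\Delta_t$, $u=u_t$ and $p=p_t$. The sides of $\Delta$ are still called $v_a$ and $v_b$.

\section{Two technical conveniences}\label{S:conveniences}

Neither result in this section involves $F$.

\subsection{Straightening arcs in a triangle}\label{S:arcs}
Suppose that two embedded arcs in a disk run through its interior from a boundary point to a marked interior point, and agree near the boundary. Then one is carried to the other by an isotopy of the disk that fixes the marked point and a neighborhood of the boundary. This is a form of the Alexander lemma; see \cite[\textsection\textsection1.3, 2.2]{fm}.

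\begin{prop}\label{P:straighten}
Let $\gamma$ be an embedded arc that runs through the interior of $\Delta$ from $\partial\Delta$ to $p$.
\begin{enumerate}
\item If $\gamma$ starts at $o$ and agrees with $v_t$ near $o$, then $\gamma$ is carried to $v_t$ by an isotopy of $S^3$ that fixes $L$ and every other sight line.
\item If $\gamma$ starts in the interior of $u$, transversally, then $\gamma$ is carried to $c_t$ by an isotopy of $S^3$ that preserves $L$ and $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (2), first slide the end of $\gamma$ along $u$ so that $\gamma$ agrees with $c_t$ near $q_t$. In both cases, the fact above now straightens $\gamma$ by an isotopy of $\Delta$ fixing $p$. Extend this isotopy to $S^3$ by tapering it off in a thin product neighborhood of its support, in which the strand of $L$ through $p$ is a fiber. This neighborhood misses the rest of $L$ and the other sight lines.
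\end{proof}

\subsection{Connected Seifert surfaces}\label{S:seifert}
By a \textbf{Seifert surface} for a link we mean a compact orientable surface in $S^3$ that is bounded by the link and has no closed components.

\begin{lemma}\label{L:connected}
If a link $K$ has a connected alternating diagram, then every Seifert surface for $K$ is connected. In particular, $K$ is not split.
\end{lemma}

\begin{proof}
Suppose that a Seifert surface is a disjoint union $S_0\sqcup S_1$ of non-empty surfaces. For $i=0,1$, let $\rho_i$ be the reflection of $\mathbb R$ about $i$. Given a generic based loop in $S^3\setminus K$, write down $\rho_i$ each time the loop crosses $S_i$, and take the product. A generic homotopy only inserts and deletes factors $\rho_i\rho_i=1$, so this defines a homomorphism from $\pi_1(S^3\setminus K)$ to $\langle\rho_0,\rho_1\rangle$.

Each Wirtinger arc of the diagram passes over exactly one crossing, so we may index the arcs by the crossings. If arc $s$ lies on $\partial S_i$, its generator maps to a conjugate of $\rho_i$, which is the reflection about an integer $f_s\equiv i\pmod 2$. If $s'$ and $s''$ are the arcs that end at crossing $s$, the Wirtinger relation there says that $f_{s'}+f_{s''}=2f_s$. Hence
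\[\sum_s\left[(f_{s'}-f_s)^2+(f_{s''}-f_s)^2\right]=\sum_s\left[f_{s'}^2+f_{s''}^2-2f_s^2\right]=0,\]
where the last equality holds because every arc has two ends. So $f_{s'}=f_s=f_{s''}$ at every crossing. As the diagram is connected, all the $f_s$ are equal. But both parities occur, a contradiction.

Finally, a split link has a disconnected Seifert surface, with one part in each of the balls bounded by a splitting sphere.
\end{proof}

\section{Consequences of essentiality and minimality}\label{S:consequences}

Keep the setup of \textsection\ref{S:depth}. We only need to understand how $F$ meets the one triangle $\Delta$.

\subsection{Positioning $F$ along the triangle}

\begin{prop}\label{P:position}
After an isotopy of $F$ that fixes $L$ and changes no depth, $F\cap\Delta=u\cup\Gamma$, where:
\begin{enumerate}
\item $\Gamma$ is a compact $1$-manifold, properly embedded in $\Delta$ and meeting $\partial\Delta$ transversally away from the corners, and $F$ is transverse to $\Delta$ except at $\Gamma\cap u$;
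\item any two ends of $\Gamma$ that are consecutive along $u$ leave $u$ on opposite sides in $F$; and
\item $\Gamma$ contains no circles.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a side of $u$ in $F$, and let $\theta\colon u\to\mathbb R$ measure, continuously, the angle around $u$ from that side of $F$ to $\Delta$. The two surfaces are tangent along $u$ exactly where $\theta\in\pi\mathbb Z$. This does not happen at the endpoints of $u$, since $v_a$ and $v_b$ are transverse to $F$. By twisting $F$ around $u$, in a thin tube disjoint from the sight lines, we can replace $\theta$ by any function that agrees with it near the endpoints. Choose one that takes each value in $\pi\mathbb Z$ at most once, and with non-zero derivative.

Near $u$, the set $F\cap\Delta$ now consists of $u$ and one transverse branch at each point where $\theta=k\pi$. The parity of $k$ tells on which side of $u$ in $F$ the branch lies. Consecutive values of $k$ differ by 1, which gives (2). A small perturbation of $F$, away from $L$ and the sight lines, gives (1).

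If $\Gamma$ contains circles, an innermost one bounds a disk $Z\subset\operatorname{int}\Delta$ with $Z\cap F=\partial Z$. The curve $\partial Z$ can meet $L$ only at $p$, transversally in $F$. Since $F$ is essential, $\partial Z$ bounds a disk $Y\subset F$. So $\partial Z$ crosses $L$ an even number of times, hence not at all, and $Y\cap L=\varnothing$ by $(*)$. Since $L$ is not split, the sphere $Y\cup Z$ bounds a ball disjoint from $L$. This ball also misses $F\setminus Y$, which is connected and contains $L$.

Push $Y$ across the ball and slightly past $Z$. The new disk misses $\Delta$ and all sight lines. Thus $\Gamma$ loses at least one component, (1) and (2) persist, and no depth increases. By minimality, no depth changes. Repeating this gives (3).
\end{proof}

\subsection{The curve through the puncture}
Position $F$ as in Proposition \ref{P:position}. Since $p\in L\subset F$, some arc $\delta$ of $\Gamma$ passes through $p$.

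\begin{lemma}\label{L:base}
Both endpoints of $\delta$ lie on the base $u$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ meets a side, say $v_a$, and let $x$ be the point of $\delta\cap v_a$ nearest to $o$. Since $x$ and $p_a$ are distinct points of $F\cap v_a$, at most $d_a-2$ points of $F\cap v_a$ lie strictly between $o$ and $x$.

Follow $v_a$ from $o$ to $x$, and then follow $\delta$ from $x$ to $p$. Keeping its endpoints fixed, push this path slightly into the interior of the component of $\Delta\setminus\delta$ that contains $o$ (Figure \ref{Fi:triangle}, left). The result is an embedded arc $v'$ transverse to $F$, which we may take to agree with $v_t$ near $o$. It meets $F$ at $p$ and once for each point of $F\cap v_a$ before $x$. Since $t$ has greatest depth,
\[|F\cap v'|\leq d_a-1<d_t.\]
Apply to $F$ the isotopy of Proposition \ref{P:straighten}(1) that carries $v'$ to $v_t$. This lowers $d_t$ and changes no other depth, contradicting minimality.
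\end{proof}

\section{Main results}\label{S:main}

\begin{trianglelemma}
Let $L$ be a non-trivial, non-split link with a reduced alternating diagram, and suppose that $r(F,L)\geq2$. After an isotopy of $F$ fixing $L$, some crossing triangle contains a compressing disk for $F$ whose boundary meets $L$ in one arc and at most one further point.
\end{trianglelemma}

\begin{proof}
Choose $F$ and $\Delta$ as in \textsection\ref{S:depth} and Proposition \ref{P:position}. By Lemma \ref{L:base}, some arc of $\Gamma$ has both endpoints on $u$. An outermost such arc $\beta$ cuts off a disk $X\subset\Delta$ with
\[X\cap F=\partial X=\alpha\cup\beta,\qquad \alpha\subset u,\qquad \partial X\cap L\subset\alpha\cup\{p\}.\]
It remains to show that $\partial X$ bounds no disk in $F$. Suppose that it bounds a disk $Y\subset F$. We will show that a smoothing of $D$ represents a split link.

By Proposition \ref{P:position}(2), the curve $\partial X$ arrives at $L$ from one side in $F$, runs along $\alpha$, and leaves on the other side. So $L$ continues from one endpoint $q$ of $\alpha$ into the interior of $Y$, and from the other endpoint into $F\setminus Y$. Follow $L$ from $q$ into $Y$. It must return to $\partial Y$, and its first return can only be at $p$. Thus $p\in\beta$, and an arc $\lambda\subset L$ runs through $Y$ from $q$ to $p$. Let $\gamma$ be the subarc of $\beta$ from $q$ to $p$.

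Take a thin band in $F$ with core $\gamma$ and with its two short sides on $L$. Form a link $L'\subset F$ from $L$ by replacing the short sides with the long sides. One long side closes up with a subarc of $\lambda$ to give a component of $L'$ inside the disk $Y$. The other long side lies on a different component. By $(*)$, the link $L'$ is split.

To identify $L'$, move $F$ by the isotopy of Proposition \ref{P:straighten}(2), so that $\gamma$ becomes the crossing arc $c_t$. Seen from $o$, each tangent plane of $F$ along $c_t$ appears as a line through the crossing. At $p_t$ this line is tangent to the overstrand, and at $q_t$ it is tangent to the understrand. In between it is never tangent to the understrand, because $F$ is transverse to $\Delta$ there. Up to homotopy, then, the line turns directly from the overstrand to the understrand, through one pair of opposite quadrants. So the band is isotopic to one whose long sides project to arcs across those two quadrants. That is, $L'$ is represented by a smoothing of $D$ at $t$. This diagram is connected and alternating, which contradicts Lemma \ref{L:connected}.
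\end{proof}

\begin{maintheorem}
If an alternating link $L$ is neither trivial nor split, then $r(L)=2$.
\end{maintheorem}

\begin{proof}
Choose a reduced alternating diagram of $L$. By the crossing triangle lemma, every $F$ with $r(F,L)\geq 2$ has a compressing disk $X$ with $|\partial X\cap L|\leq2$. Hence $r(L)\leq2$.

For the reverse inequality, let $S$ be a Seifert surface for $L$ of greatest Euler characteristic. It is connected by Lemma \ref{L:connected}, and it is not a disk since $L$ is non-trivial. Push the interior of $S$ off to either side to get two copies $S_+$, $S_-$ that meet only along $L$. Their union $F$ is a closed, connected surface of positive genus.

Since $L$ separates $S_+$ from $S_-$, each closed curve in $F$ transverse to $L$ crosses it an even number of times. So if $r(F,L)<2$, then some compressing disk for $F$ has its boundary in the interior of, say, $S_+$. Surgery on $S_+$ along this disk raises the Euler characteristic by 2 and creates no sphere. Discarding any closed component leaves a Seifert surface of greater Euler characteristic than $S$, which is impossible. Hence $r(L)\geq r(F,L)\geq2$.
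\end{proof}

\section{Conclusion}\label{S:conclusion}

Apart from the classical Lemma \ref{L:connected}, the proof uses one feature of an alternating diagram: each overcrossing is the \emph{only} puncture of a triangle whose sides are again sight lines. This is what makes the shortcut $v'$ in Lemma \ref{L:base} isotopic to $v_t$. When a strand passes under several crossings in a row, its cone has several punctures, and an arc from $o$ to one of them is no longer unique up to isotopy.

Some such failure is unavoidable, since the torus knot $T_{3,4}$ is almost alternating and has representativity 3. Kindred \cite{kindred} raises the problem of listing the almost alternating links with representativity at least 3. An almost alternating diagram has just one long underpass, so the cone over that underpass may be a good place to begin.

\begin{thebibliography}{9}

\bibitem{ak} C. Adams and T. Kindred, \emph{A classification of spanning surfaces for alternating links}, Algebr. Geom. Topol. \textbf{13} (2013), 2967--3007.

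\bibitem{bctt} R. Blair, M. Campisi, S. A. Taylor and M. Tomova, \emph{Distortion and the bridge distance of knots}, arXiv:1705.08490.

\bibitem{crowell} R. H. Crowell, \emph{Nonalternating links}, Illinois J. Math. \textbf{3} (1959), 101--120.

\bibitem{cf} R. H. Crowell and R. H. Fox, \emph{Introduction to knot theory}, Ginn and Co., Boston, 1963.

\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Math. Ser. 49, Princeton University Press, 2012.

\bibitem{kindred} T. Kindred, \emph{Alternating links have representativity 2}, Algebr. Geom. Topol. \textbf{18} (2018), 3339--3362; arXiv:1703.03393.

\bibitem{menasco} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{ozawa} M. Ozawa, \emph{Bridge position and the representativity of spatial graphs}, Topology Appl. \textbf{159} (2012), 936--947.

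\bibitem{pardon} J. Pardon, \emph{On the distortion of knots on embedded surfaces}, Ann. of Math. (2) \textbf{174} (2011), 637--646.

\end{thebibliography}

\end{document}
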